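\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\FS}{FS}
\newcommand\Nat{\mathbf{N}}
\newcommand\Int{\mathbf{Z}}
\newcommand\RCA{\mathsf{RCA}}
\newcommand\ACA{\mathsf{ACA}}
\newcommand\HT{\mathsf{HT}}
\newcommand\RT{\mathsf{RT}}
\newcommand\rg{\mathrm{rg}}
\newcommand\reach{\rightsquigarrow}

\begin{document}

\title{Hindman's Theorem for exactly large sums is provable in $\ACA_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
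Restricting Hindman's Theorem to sums of a prescribed length turns it into a special case of
Ramsey's Theorem, whose cost in Turing jumps grows with the length. We show that for sums this
growth does not occur. Every finite colouring $f$ of the positive integers has an infinite set,
computable from the fourth jump of $f$, that is homogeneous for all lengths at once, each on a
tail. A translation-invariant form of this statement is equivalent to $\ACA_0$. Consequently
$\ACA_0$ proves Hindman's Theorem for exactly large sums, for any number of colours. This principle
was introduced by Carlucci, Ko{\l}odziejczyk, Lepore and Zdanowski with the upper bound $\ACA_0^+$,
and its Ramsey counterpart is equivalent to $\ACA_0^+$. Likewise $\ACA_0$ proves Hindman's Theorem
for sums of exactly $n$ terms uniformly in $n$, although Ramsey's Theorem for all exponents is
equivalent to $\ACA_0'$. The proof replaces Ramsey's Theorem by the Hales--Jewett Theorem and two
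minimal dynamical systems.
\end{abstract}

\section{Introduction and motivation}\label{sec:intro}

Let $\Nat$ be the set of positive integers. Hindman's Theorem $\HT$ \cite{Hin74} provides, for each
finite colouring of $\Nat$, an infinite set all of whose non-empty finite sums get one colour.
Blass, Hirst and Simpson \cite{BHS} proved that $\HT$ implies $\ACA_0$ and follows from $\ACA_0^+$,
the system which asserts that every set has an $\omega$-th jump. See \cite{LP} for a recent account
of the problem of closing this gap, and \cite{Sim,Hir} for background in reverse mathematics.

Blass \cite{Bla} proposed to approach $\HT$ by limiting the number of terms in a sum, expecting
longer sums to give stronger principles. One way to do so is to prescribe the length. The principle
$\HT^{=n}_k$ of \cite{DJSW} concerns $k$-colourings and sums of exactly $n$ distinct terms. The
principle $\HT^{!\omega}_k$, introduced for $k=2$ by Carlucci, Ko{\l}odziejczyk, Lepore and
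Zdanowski \cite{CKLZ}, concerns sums of \emph{exactly large} sets, that is, sets $F$ with
$|F|=\min F+1$. Here the length is prescribed by the first term and is unbounded.

These principles follow from Ramsey's Theorem, by giving a finite set the colour of its sum. That
proof becomes more expensive as the sets get longer. Ramsey's Theorem for $n$-tuples codes
$\emptyset^{(n-2)}$ \cite{Joc}. The statement $\forall n\forall k\,\RT^n_k$ is equivalent to
$\ACA_0'$, the closure under all finite iterates of the jump (see \cite{Hir}). Ramsey's Theorem for
exactly large sets, $\RT^{!\omega}_2$, is equivalent to $\ACA_0^+$ \cite{CZ}, and the hierarchy
continues into the transfinite \cite{CVZ}. The upper bounds available for
$\forall n\forall k\,\HT^{=n}_k$ and $\HT^{!\omega}_2$ were accordingly $\ACA_0'$ and $\ACA_0^+$.
The strength of $\HT^{!\omega}_2$ is singled out as a problem in \cite[Section 5.3]{CKLZ}. Since it
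is a consequence of $\HT$ that resembles a principle equivalent to $\ACA_0^+$, it is an obvious
candidate for raising the lower bound on $\HT$.

We show that none of this hierarchy survives the passage from sets to sums. Our main result,
Theorem~\ref{thm:main}, is that $\ACA_0$ proves the following.
\begin{quote}
For every finite colouring $f$ of $\Nat$ there is an infinite set $H$ such that, for all $h\in H$
and all $u,m\le h$, the colour of $u+x_1+\dots+x_m$ is the same for all choices of distinct
$x_1,\dots,x_m\in H$ above $h$.
\end{quote}
Moreover $H$ can be computed from $f^{(4)}$, whatever the number of colours. The statement is in
fact equivalent to $\ACA_0$. It implies $\forall k\,\HT^{!\omega}_k$ and
$\forall n\forall k\,\HT^{=n}_k$. In particular, computable instances of $\HT^{=n}_k$ have
$\Delta^0_5$ solutions for every $n$, whereas Ramsey's Theorem yields $\Pi^0_n$ solutions.
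We do not determine the strength of $\HT$ or of its restrictions to sums of \emph{at most} $n$
terms, and our solutions need not satisfy the apartness condition of \cite{CKLZ}.

A direct construction of $H$ takes one more limit, and so one more jump, for each further term. We
instead fix in advance a closed set $P$ which contains candidates for all these limits, and prove
that no finite stage of the construction exhausts it. This plan comes from the work of Kra,
Moreira, Richter and Robertson on Erd\H{o}s progressions \cite{KMRR}. Our $P$ plays the part of the
support of their progressive measure. The configuration $s,\,jt,\,s+jt$ of
Proposition~\ref{prop:step} and the inductive choice of summands are also theirs, and Hern\'andez,
Kousek and Radi\'c \cite{HKR} extended the method to unboundedly many summands. Those papers prove
density theorems by means of the Host--Kra structure theory, and are not concerned with logical
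strength. Our argument is topological and elementary, which is what allows it to be carried out in
$\ACA_0$. It owes to Shao and Ye \cite{SY} and Huang, Shao and Ye \cite{HSY} the idea of relating
points of a minimal system through sets of finite sums. Lemmas~\ref{lem:exchange}
and~\ref{lem:symmetry} are combinatorial counterparts of, respectively, the saturation theorem of
Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} and the symmetry of higher-order regional
proximality \cite{SY}. We prove them from scratch.

Section~\ref{sec:prelim} fixes the principles and collects facts about large sets and minimal
systems. Section~\ref{sec:exchange} contains the two exchange lemmas. The main theorem and its
reversal are in Section~\ref{sec:main}, and the consequences for other restrictions of $\HT$ are in
Section~\ref{sec:other}. Section~\ref{sec:conclusion} has a summary and two questions.

\section{Exact lengths, large sets, and minimal systems}\label{sec:prelim}

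For $H\subseteq\Nat$ let $\FS^{=m}(H)$ be the set of sums of exactly $m$ distinct elements of $H$,
and let $H^{>h}=\{x\in H: x>h\}$. We write $\sum F$ for the sum of a finite set $F$.

\begin{definition}[Hindman's Theorem for sums of prescribed length]
Each of the following principles asserts that for every $f:\Nat\to k$ there is an infinite
$H\subseteq\Nat$ with the stated property.
\begin{enumerate}
\item $\HT^{=n}_k$: the set $\FS^{=n}(H)$ is monochromatic.
\item $\HT^{!\omega}_k$: the set $\{\sum F: F\subseteq H,\ |F|=\min F+1\}$ is monochromatic.
\item $\HT^{=*}_k$: for all $h\in H$, $0\le u\le h$ and $1\le m\le h$, the set
$u+\FS^{=m}(H^{>h})$ is monochromatic. Its colour may depend on $u$ and $m$.
\end{enumerate}
\end{definition}

Unless stated otherwise, from here to Theorem~\ref{thm:main} we argue in $\ACA_0$.

\subsection{Large sets}

For integers $h_1,\dots,h_r$ and $I\subseteq\{1,\dots,r\}$ put $h_I=\sum_{l\in I}h_l$.
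\emph{The letter $I$ always denotes a non-empty set.}

We use three theorems of finite Ramsey theory \cite{GRS}. They have primitive recursive proofs
(see \cite{She}) and are provable in $\RCA_0$.
\begin{description}
\item[Hales--Jewett.] For all $q,n$ there is $r$ with the following property. Let
$w_1,\dots,w_n\in\Int^d$ and $h_1,\dots,h_r\in\Int$, and let
$Q=\{\sum_{l\le r}h_lw_{i(l)}: 1\le i(1),\dots,i(r)\le n\}$ be $q$-coloured. Then there are $I$ and
an integer combination $u$ of the $w_i$ such that $u+h_Iw_1,\dots,u+h_Iw_n$ lie in $Q$ and have the
same colour. (Colour the word $i(1)\dots i(r)$ by the colour of the corresponding sum, and take a
monochromatic line with wildcard set $I$.)
\item[Gallai.] For every $q$ and finite $V\subseteq\Int^r$ there is a finite set of pairs
$(u,c)\in\Int^r\times\Nat$ such that every $q$-colouring of $\Int^r$ is constant on $u+cV$ for one
of these pairs.
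\item[Finite unions.] For all $q,r$ there is $R$ such that every $q$-colouring of the non-empty
subsets of $\{1,\dots,R\}$ is constant on the non-empty unions of some $r$ disjoint non-empty sets.
\end{description}
We also use the following observation.
\begin{equation}\label{eq:div}
\parbox{0.86\textwidth}{Any $Dr$ integers contain $r$ disjoint non-empty groups, each with at most
$D$ members and with sum divisible by $D$.}
\end{equation}

A set $G\subseteq\Int^d$ is \emph{thick} if it contains a translate of every finite set. It is
\emph{syndetic} if $G+F=\Int^d$ for some finite $F$, and \emph{piecewise syndetic} if $G+F$ is thick
for some finite $F$. Thus a set is syndetic if and only if its complement is not thick. If $\Theta$
is thick and $F$ is finite, then $\{z:z+F\subseteq\Theta\}$ is thick.

\begin{lemma}\label{lem:ps}
\begin{enumerate}
\item The intersection of a thick set and a syndetic set is piecewise syndetic.
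\item If $G\subseteq G'+F$ with $F$ finite and $G$ piecewise syndetic, then $G'$ is piecewise
syndetic.
\item If a finite union of sets is piecewise syndetic, then so is one of the sets.
\item Injective affine maps $\Int^d\to\Int^d$ send piecewise syndetic sets to piecewise syndetic
sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $S+F=\Int^d$, then $(\Theta\cap S)+F$ contains $\{z:z-F\subseteq\Theta\}$. (2) is immediate.
(3) By induction it suffices to treat two sets. If $(A\cup B)+F$ is thick and $A+F$ is not, then
$B+F$ contains the intersection of a thick set and a syndetic set. Apply (1) and (2). (4) Let $M$ be
the linear part of the map, and let $F_0$ be a finite set of coset representatives for $M\Int^d$. If
$G+F$ is thick, so is $MG+MF+F_0$.
\end{proof}

For arithmetic progressions the next lemma is due to Furstenberg and Glasner \cite{FG}. The proof
follows Beiglb\"ock \cite{Bei}.

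\begin{lemma}\label{lem:patterns}
Let $E\subseteq\Int$ be syndetic and let $V\subseteq\Int^r$ be finite. Then
\[G=\{(m,h)\in\Int\times\Int^r: m+v\cdot h\in E\text{ for all }v\in V\}\]
is piecewise syndetic.
\end{lemma}

\begin{proof}
Choose $q$ such that every integer $z$ has $z+e\in E$ for some $0\le e<q$. Given $(m,h)$, colour
$v\in\Int^r$ by the least $e$ with $m+v\cdot h+e\in E$. By Gallai's Theorem,
$(m+u\cdot h+e,\,ch)\in G$ for one of finitely many triples $(u,c,e)$, the list of triples being
independent of $(m,h)$. So $\Int^{1+r}$ is a finite union of preimages of $G$ under injective affine
maps. Apply parts (3) and (4) of Lemma~\ref{lem:ps}.
\end{proof}

\begin{definition}[Rich sets]
A set $A\subseteq\Nat$ is \emph{rich} if for every $r$ there are $h_1,\dots,h_r>r$ such that
$h_I\in A$ for all $I$.
\end{definition}

If $A$ is rich then so is $jA$ for $j\in\Nat$. By the finite unions theorem and the infinite
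pigeonhole principle, every finite partition of a rich set has a rich cell. A subset of $\Nat$ that
contains arbitrarily long intervals is rich: having chosen $h_1,\dots,h_l$, take a large $h_{l+1}$
such that the set contains $[h_{l+1},h_{l+1}+h_1+\dots+h_l]$.

\subsection{Minimal systems}

Fix $k$. Let $X=k^{\Int}$, with the shift $(Tc)(i)=c(i+1)$. We use three systems:
\[(X,T),\qquad (X\times X,\,T\times T),\qquad (X^{\Nat},\tau),\quad\text{where }(\tau y)_j=T^jy_j.\]
Write $c=_wc'$ if $c$ and $c'$ agree at all positions $i$ with $|i|\le w$. In $X\times X$ this refers
to both coordinates, and in $X^{\Nat}$ to the coordinates $j\le w$. The finitely many classes of
$=_w$ are the \emph{$w$-cylinders}.

Let $S$ be one of the three maps. The \emph{return set} of a point $c$ to a set $C$ is
$\{m\in\Int:S^mc\in C\}$. Let $\omega(c)$ be the set of limit points of the sequence $(S^hc)_{h>0}$.
A non-empty closed invariant set $M$ is \emph{minimal} if the return set of every point of $M$ to
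every clopen set meeting $M$ is syndetic. Such an $M$ has no non-empty proper closed invariant
subset. We code a closed set by the collection of clopen sets that meet it.

\begin{definition}[Rich limits]
We write $c\to b$ if $\{h>0:S^hc\in C\}$ is rich for every clopen set $C$ containing $b$.
\end{definition}

Note that $c\to b$ implies $S^mc\to S^mb$. The existence of minimal subsystems in $\ACA_0$ goes back
to \cite{BHS}. We need it in the following form.

\begin{lemma}\label{lem:minimal}
For every point $c$ there are a minimal set $M\subseteq\omega(c)$ and a point $b\in M$ with
$c\to b$. The code of $M$ can be taken computable from $c''$, and $b$ can be taken with
$b'\le_Tc'''$.
\end{lemma}

\begin{proof}
Say that a clopen set $D$ is \emph{avoidable} if $\{h>0:S^hc\notin D\}$ contains arbitrarily long
intervals. This is a $\Pi^0_2(c)$ condition. List the clopen sets as $C_0,C_1,\dots$, and put
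$D_0=\emptyset$. Let $D_{e+1}=D_e\cup C_e$ if this set is avoidable, and $D_{e+1}=D_e$ otherwise.
Let $M$ consist of the points of $\omega(c)$ whose orbit misses every $D_e$. Taking a limit along
the midpoints of longer and longer intervals shows that some point of $\omega(c)$ has an orbit
missing a given $D_e$. By compactness, $M$ is non-empty. It is closed and invariant.

In the first case of the construction $C_e$ misses $M$. In the second case, the return set of $c$ to
$D_e\cup C_e$ has bounded gaps in $\Nat$. So every point of $\omega(c)$ has a syndetic return set to
$D_e\cup C_e$, and every point of $M$ has a syndetic return set to $C_e$. Hence $M$ is minimal and
$c''$ computes its code.

Let $M_w$ be the union of the $w$-cylinders that meet $M$. As $M$ is an invariant subset of
$\omega(c)$, the set $\{h>0:S^hc\in M_w\}$ contains arbitrarily long intervals, and so is rich.
Hence some $w$-cylinder $C$ meeting $M$ has $\{h>0:S^hc\in C\}$ rich. The cylinders with these two
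properties form an infinite, computably bounded, $c''$-computable tree. Any path through it gives a
point $b\in M$ with $c\to b$. The bound on $b'$ is the Low Basis Theorem \cite{JS} relative to $c''$.
\end{proof}

\section{Exchanging points}\label{sec:exchange}

In this section $a$ and $b$ are points of $X$. We show that under a suitable hypothesis $b$ can be
replaced by $a$ in one place of a linear configuration, without disturbing the other places.

\begin{definition}[Uniform approach]
An \emph{$(r,w)$-witness} for a pair $(a,b)$ is a tuple $h\in\Int^r$ such that $T^{h_I}a=_wb$ for all
$I$. Let $O_{r,w,L}\subseteq X\times X$ be the clopen set of pairs that have an $(r,w)$-witness in
$[-L,L]^r$. We write $a\reach b$ if for all $r,w$ there is $L$ such that the return set of $(a,b)$ to
$O_{r,w,L}$ is syndetic.
\end{definition}

If $a\reach b$, then $a'\reach b'$ for every $(a',b')$ in the orbit closure of $(a,b)$, with the same
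values of $L$ and the same bounds on the gaps.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $\ell_0,\dots,\ell_n:\Int^d\to\Int$ be linear maps, with $n\ge1$ and $\ell_0$ surjective. Suppose
that for each $i\ge1$ there is $v_i\in\Int^d$ with $\ell_i(v_i)=0$ and $\ell_0(v_i)\ne0$. Let
$U\subseteq X$ be clopen and let $B_1,\dots,B_n\subseteq\Int$. For $c\in X$ put
\[G(c)=\{z\in\Int^d: T^{\ell_0(z)}c\in U\text{ and }\ell_i(z)\in B_i\text{ for }1\le i\le n\}.\]
If $a\reach b$ and $G(b)$ is piecewise syndetic, then $G(a)$ is piecewise syndetic.
\end{lemma}

\begin{proof}
After multiplying the $v_i$ by non-zero integers we may assume that all $\ell_0(v_i)$ equal the same
$D\ge1$. Put $w_i=v_1-v_i$, so that $\ell_0(w_i)=0$.

Choose a finite $F$ such that $\Theta=G(b)-F$ is thick. Let $r$ be given by the Hales--Jewett Theorem
for $|F|$ colours and $n$ vectors. Choose $w$ such that, for each $e\in F$, whether
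$T^{\ell_0(e)}c\in U$ depends only on the $w$-cylinder of $c$. Apply $a\reach b$ to $Dr$ and $w$, and
use \eqref{eq:div}. This gives a number $L$ and a syndetic set $A\subseteq\Int$ such that for every
$m\in A$ there is $h\in[-L,L]^r$ with
\begin{equation}\label{eq:witness}
T^{m+Dh_I}a=_wT^mb\quad\text{for all }I.
\end{equation}
Let $Q^*$ be the finite set of all sums $\sum_{l\le r}h_lw_{i(l)}$ with $h\in[-L,L]^r$, and let
\[Z=\{z\in\Int^d:z+Q^*\subseteq\Theta\text{ and }\ell_0(z)\in A\}.\]
The first condition defines a thick set. The second defines a syndetic set, since $\ell_0$ is
surjective. So $Z$ is piecewise syndetic. By Lemma~\ref{lem:ps}(2), it suffices to find a point of
$G(a)$ within a bounded distance of each $z\in Z$.

Fix $z\in Z$, put $m=\ell_0(z)$, and take $h$ as in \eqref{eq:witness}. Colour each $y\in Q^*$ by some
$e\in F$ with $z+y+e\in G(b)$. The Hales--Jewett Theorem gives $I$, a colour $e$ and a vector $u$
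with $\ell_0(u)=0$ such that
\[z_i:=z+u+h_Iw_i+e\in G(b)\qquad(1\le i\le n).\]
Put $z'=z+u+h_Iv_1+e$. Then $z'=z_i+h_Iv_i$ for every $i$, so $\ell_i(z')=\ell_i(z_i)\in B_i$.
Further, $\ell_0(z_1)=m+\ell_0(e)$, so $T^{\ell_0(e)}T^mb\in U$. By \eqref{eq:witness} and the choice
of $w$,
\[T^{\ell_0(z')}a=T^{\ell_0(e)}T^{m+Dh_I}a\in U.\]
Thus $z'\in G(a)$. Finally, $z'-z$ lies in the finite set $Q^*+F+\{jv_1:|j|\le rL\}$, which does not
depend on $z$.
\end{proof}

Inside a minimal set, rich limits can be exchanged in both directions.

\begin{lemma}\label{lem:symmetry}
Let $Y\subseteq X$ be minimal and let $a,b\in Y$. If $a\to b$, then $a\reach b$ and $b\reach a$.
\end{lemma}

\begin{proof}
We first describe how the relation $\reach$ can fail.

\medskip\noindent\emph{Claim.} Suppose that $c,d\in Y$ and that $c\reach d$ fails. Then there are a
minimal subset $J$ of the orbit closure of $(c,d)$, a number $r$, and clopen sets $C,U\subseteq X$
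such that $J$ meets $C\times U$ and
\begin{equation}\label{eq:obstacle}
\text{no }y\in Y\cap C\text{ and }h\in\Int^r\text{ satisfy }T^{h_I}y\in U\text{ for all }I.
\end{equation}

\noindent To prove the claim, let $r,w$ be such that for no $L$ is the return set of $(c,d)$ to
$O_{r,w,L}$ syndetic. For each $L$, some point in the orbit closure of $(c,d)$ then has an orbit
which misses $O_{r,w,L}$. These sets increase with $L$, so by compactness one orbit misses all of
them. Lemma~\ref{lem:minimal} now gives a minimal subset $J$ of the orbit closure in which no pair
has an $(r,w)$-witness.

The projection of $J$ to the first coordinate is a non-empty closed invariant subset of $Y$, so it
is $Y$. Hence $Y$ is the union of the finitely many closed sets
\[Y_U=\{y\in Y:(y,y')\in J\text{ for some }y'\in U\},\]
where $U$ ranges over the $w$-cylinders. One of them has interior in $Y$, say
$\emptyset\ne Y\cap C\subseteq Y_U$ with $C$ clopen. Then $J$ meets $C\times U$. If $y$ and $h$ were a
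counterexample to \eqref{eq:obstacle}, choose $y'\in U$ with $(y,y')\in J$. Since $U$ is a
$w$-cylinder, $h$ would be an $(r,w)$-witness for $(y,y')$. This proves the claim.

\medskip
Suppose that $a\reach b$ fails, and apply the claim to $(a,b)$. For some $m$ we have $T^ma\in C$ and
$T^mb\in U$. As $T^ma\to T^mb$, the point $y=T^ma$ contradicts \eqref{eq:obstacle}. So $a\reach b$.

Suppose that $b\reach a$ fails, and apply the claim to $(b,a)$. Take $(b',a')\in J$. Since $(a',b')$
is in the orbit closure of $(a,b)$, we have $a'\reach b'$. The return set $E$ of $(b',a')$ to
$C\times U$ is syndetic. By Lemma~\ref{lem:patterns} with $V=\{0,1\}^r$, the set
\[\{(m,h)\in\Int\times\Int^r:T^mb'\in C\text{ and }T^{m+h_I}a'\in U\text{ for all }I\}\]
is piecewise syndetic. We apply Lemma~\ref{lem:exchange} with $\ell_0(m,h)=m$ and the further maps
$\ell_I(m,h)=m+h_I$. For $v_I$ take $m=1$, $h_l=-1$ for one $l\in I$, and all other entries $0$. The
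lemma replaces $b'$ by $a'$, so there is $(m,h)$ with $T^ma'\in C$ and $T^{m+h_I}a'\in U$ for all
$I$. Now $y=T^ma'$ contradicts \eqref{eq:obstacle}.
\end{proof}

\section{All lengths at once}\label{sec:main}

\subsection{The upper bound}

Let $f:\Nat\to k$ be given. Let $x\in X$ extend $f$ by the value $0$ at the non-positive integers.
We apply Lemma~\ref{lem:minimal} twice.
\begin{itemize}
\item In $(X,T)$, choose a minimal set $Y\subseteq\omega(x)$ and a point $a\in Y$ with $x\to a$.
\item In $(X^{\Nat},\tau)$, put $\bar a=(a,a,\dots)$. Choose a minimal set $P\subseteq\omega(\bar a)$
and a point $g\in P$ with $\bar a\to g$.
\end{itemize}
Every coordinate $g_j$ lies in $Y$. For each clopen $C\ni g_j$ the set $\{h>0:T^{jh}a\in C\}$ is
rich, and so is its multiple by $j$. Hence $a\to g_j$. By Lemma~\ref{lem:symmetry},
\begin{equation}\label{eq:related}
a\reach g_j\quad\text{and}\quad g_j\reach a\qquad\text{for all }j\in\Nat.
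\end{equation}

Call a tuple $(U_1,\dots,U_n)$ of clopen subsets of $X$ \emph{good} if some $y\in P$ has $y_j\in U_j$
for all $j\le n$. Since $P$ is minimal, the tuple is good if and only if the set
\[\{t\in\Int:T^{jt}g_j\in U_j\text{ for all }j\le n\}\]
is non-empty, and in that case this set is syndetic. The idea is that $U_j$ will contain the shift of
$x$ by any sum of $j$ terms yet to be chosen. The next proposition lets us choose one more term.

\begin{proposition}\label{prop:step}
Let $(U_1,\dots,U_n)$ be good. There are arbitrarily large $s\in\Nat$ such that $T^sx\in U_1$ and the
tuple
\[(U_1\cap T^{-s}U_2,\ \dots,\ U_{n-1}\cap T^{-s}U_n,\ U_n)\]
is good.
\end{proposition}

\begin{proof}
Let $N=n!$, and let $E$ be the syndetic set of those $t$ with $T^{jt}g_j\in U_j$ for all $j\le n$.
For points $c_0,\dots,c_{n-1}\in X$ put
\[G(c_0,\dots,c_{n-1})=\{(s,t)\in\Int^2:t\in E\text{ and }T^{s+jt}c_j\in U_{j+1}
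\text{ for }0\le j<n\}.\]

\emph{Step 1: $G(g_1,\dots,g_n)$ is piecewise syndetic.} By Lemma~\ref{lem:patterns}, the pairs
$(t,d)$ with $t,t+d,\dots,t+Nd\in E$ form a piecewise syndetic set. For such a pair put $s=t+Nd$.
For $0\le j<n$ we have
\[s+jt=(j+1)\Bigl(t+\frac{N}{j+1}\,d\Bigr),\]
and the number in brackets is in $E$. So $T^{s+jt}g_{j+1}\in U_{j+1}$. The map $(t,d)\mapsto(t+Nd,t)$
is linear and injective, and Lemma~\ref{lem:ps}(4) applies.

\medskip
\emph{Step 2: $G(a,g_1,\dots,g_{n-1})$ is non-empty.} Each map $(s,t)\mapsto s+jt$ is surjective. It
takes a non-zero value at $(1,0)$, where the map $t$ vanishes. For $i\ne j$ it takes a non-zero value
at $(i,-1)$, where $s+it$ vanishes. So Lemma~\ref{lem:exchange} applies to any one argument of $G$,
the others being held fixed. Using $a\reach g_{j+1}$, replace the arguments by $a$ one at a time. This
shows that $G(a,\dots,a)$ is piecewise syndetic. Using $g_j\reach a$, replace the argument $c_j=a$ by
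$g_j$, for $j=1,\dots,n-1$ in turn. The resulting set is piecewise syndetic, so it contains a pair
$(s_0,t_0)$.

\medskip
\emph{Step 3: passing from $a$ to $x$.} The set
\[E'=\{t\in E:T^{s_0+jt}g_j\in U_{j+1}\text{ for }1\le j<n\}\]
is the return set of $g$ to a clopen subset of $X^{\Nat}$, and it contains $t_0$. As $P$ is minimal,
$E'$ is syndetic. Choose $q$ such that every integer $z$ has $z+e\in E'$ for some $0\le e<q$, and
colour $z$ by the least such $e$. Let $r$ be given by the Hales--Jewett Theorem for $q$ colours and
$n$ vectors.

We have $T^{s_0}a\in U_1$ and $x\to a$. So $R=\{h>0:T^{s_0+h}x\in U_1\}$ is rich. By \eqref{eq:div}
there are $h_1,\dots,h_r$, as large as we please, with $Nh_I\in R$ for all $I$. Apply the
Hales--Jewett Theorem in $\Int$ to these numbers and to the $n$ vectors
$0,\,N,\,N/2,\,\dots,\,N/(n-1)$. It gives $I$ and an integer $t$ (namely $u+e$, where $e$ is the
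common colour) such that
\[t\in E'\qquad\text{and}\qquad t+\frac Nj\,h_I\in E'\quad\text{for }1\le j<n.\]
Put $s=s_0+Nh_I$. Then $s$ is as large as we please and $T^sx\in U_1$. Since $t\in E$, we have
$T^{jt}g_j\in U_j$ for $j\le n$. For $1\le j<n$,
\[T^sT^{jt}g_j=T^{s_0+j(t+Nh_I/j)}g_j\in U_{j+1}.\]
Thus the point $\tau^tg\in P$ shows that the new tuple is good.
\end{proof}

\begin{theorem}\label{thm:main}
$\ACA_0$ proves $\forall k\,\HT^{=*}_k$. Moreover, every instance $f$ has a solution
$H\le_Tf^{(4)}$.
\end{theorem}

\begin{proof}
Let $x$ and $P$ be as above. We define numbers $1=h_0<h_1<h_2<\cdots$ and good tuples
$(U^i_1,\dots,U^i_{h_i})$, starting from $U^0_1=X$.

Suppose that stage $i$ is complete, and put $U^i_j=X$ for $j>h_i$. By Proposition~\ref{prop:step}
there is $s>h_i$ such that $T^sx\in U^i_1$ and the sets $U^i_j\cap T^{-s}U^i_{j+1}$, for $j\le h_i$,
form a good tuple. Let $h_{i+1}$ be the least such $s$. For $j>h_i$ these sets equal $X$, so some
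$y\in P$ has its $j$-th coordinate in the $j$-th set for every $j$. Hence there are
$h_{i+1}$-cylinders $C_1,\dots,C_{h_{i+1}}$ such that the sets
\[U^{i+1}_j=U^i_j\cap T^{-h_{i+1}}U^i_{j+1}\cap C_j\qquad(1\le j\le h_{i+1})\]
form a good tuple. Take the first such choice of cylinders. Let $H=\{h_1,h_2,\dots\}$.

We claim that, for all $i$ and all $1\le m\le h_i$,
\begin{equation}\label{eq:invariant}
T^{\sum F}x\in U^i_m\quad\text{whenever }F\subseteq H^{>h_i}\text{ and }|F|=m.
\end{equation}
We use induction on $m$. Let $h_{l+1}$ be the least element of $F$. Then $l\ge i$, so
$U^l_m\subseteq U^i_m$. If $m=1$, then $T^{h_{l+1}}x\in U^l_1$ by construction. If $m>1$, put
$F'=F\setminus\{h_{l+1}\}$. By the induction hypothesis,
\[T^{\sum F'}x\in U^{l+1}_{m-1}\subseteq T^{-h_{l+1}}U^l_m,\]
so $T^{\sum F}x\in U^l_m$. This proves \eqref{eq:invariant}.

For $i\ge1$ the set $U^i_m$ is contained in one $h_i$-cylinder. So for $0\le u\le h_i$ the value
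$f(u+\sum F)=(T^{\sum F}x)(u)$ does not depend on the set $F$ in \eqref{eq:invariant}. Thus $H$ is a
solution.

The construction is computable from $x$ and the code of $P$. By Lemma~\ref{lem:minimal} we may take
$a'\le_Tf'''$, and the code of $P$ computable from $a''\le_Tf^{(4)}$. Hence $H\le_Tf^{(4)}$.

As for the formalization, every set and point used above and in Sections~\ref{sec:prelim}
and~\ref{sec:exchange} is obtained from earlier ones by arithmetical comprehension or by Weak
K\"onig's Lemma. The number of nested applications is fixed, and does not depend on $k$, $n$ or $r$.
The only steps repeated an unbounded number of times are the inductions in Lemma~\ref{lem:ps}(3), in
Step~2 of Proposition~\ref{prop:step} and in \eqref{eq:invariant}, and the recursions in
Lemma~\ref{lem:minimal} and in the present proof. The inductions are on arithmetical formulas in the
given parameters. The recursions are computable in a fixed oracle. All of this is available in
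$\ACA_0$.
\end{proof}

\subsection{The lower bound}

Let $\lambda(n)$ be the exponent of the largest power of $2$ that divides $n$.

\begin{theorem}\label{thm:equiv}
Over $\RCA_0$, each of $\HT^{=*}_2$ and $\forall k\,\HT^{=*}_k$ is equivalent to $\ACA_0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and \cite[Lemma III.1.3]{Sim}, it suffices to deduce from $\HT^{=*}_2$ that
the range of a given function $\varphi$ exists. Let $f(n)=1$ if $\lambda(n)=2j$ for some
$j\in\{\varphi(0),\dots,\varphi(n)\}$, and let $f(n)=0$ otherwise. Let $H$ be a solution for $f$.

Given $e$, put $W=4^{e+1}$ and find $h\in H$ with $h\ge W$. The number
\[\nu=|\{0\le u<W:f(u+h')=1\}|\]
is the same for all $h'\in H^{>h}$, so it can be computed from $f$ and $H$. By strong
$\Sigma^0_1$-collection, which $\RCA_0$ proves, we may evaluate it at an $h'$ so large that every
$j\le e$ in $\rg(\varphi)$ is among $\varphi(0),\dots,\varphi(h')$. Among $W$ consecutive integers,
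exactly $2\cdot4^{e-j}$ have $\lambda=2j$ for each $j\le e$, and exactly one has $\lambda\ge2e+2$.
Hence
\[\nu=\varepsilon+\sum_{j\le e,\ j\in\rg(\varphi)}2\cdot4^{e-j}\qquad\text{for some }
\varepsilon\in\{0,1\}.\]
So $e\in\rg(\varphi)$ if and only if $\nu\equiv2$ or $3\pmod4$. The range exists by
$\Delta^0_1$-comprehension.
\end{proof}

\section{Other restrictions of Hindman's Theorem}\label{sec:other}

\subsection{Exactly large sums}

\begin{theorem}\label{thm:large}
$\ACA_0$ proves $\forall k\,\HT^{!\omega}_k$, and every instance $f$ has a solution computable from
$f^{(4)}$.
\end{theorem}

\begin{proof}
Let $H$ be given by Theorem~\ref{thm:main}. Taking $u=m=h$, we see that for each $h\in H$ the set
$h+\FS^{=h}(H^{>h})$ has a single colour $\chi(h)$, which is computable from $f$ and $H$. Let $H'$ be
an infinite colour class of $\chi$. If $F\subseteq H'$ is exactly large with minimum $h$, then
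$\sum F\in h+\FS^{=h}(H^{>h})$. So $H'$ is a solution.
\end{proof}

\begin{corollary}\label{cor:separation}
Over $\RCA_0$, the principle $\forall k\,\HT^{!\omega}_k$ implies neither $\RT^{!\omega}_2$ nor
$\forall n\forall k\,\RT^n_k$. It holds in the $\omega$-model of the arithmetical sets, and its
first-order consequences are theorems of Peano Arithmetic.
\end{corollary}

\begin{proof}
$\ACA_0$ holds in that $\omega$-model, is conservative over Peano Arithmetic, and proves neither
$\ACA_0'$ nor $\ACA_0^+$ (see \cite{Sim,Hir}).
\end{proof}

The bound of Theorem~\ref{thm:large} cannot be lowered to one jump. The reduction in the next proof
is the implication from $\HT^{!\omega}_2$ to $\HT^{=2}_2$, which \cite{CKLZ} credits to Lepore.

\begin{proposition}\label{prop:sigma2}
Some computable instance of $\HT^{!\omega}_2$ has no $\Sigma^0_2$ solution.
\end{proposition}

\begin{proof}
Csima, Dzhafarov, Hirschfeldt, Jockusch, Solomon and Westrick \cite{CDHJSW} constructed a computable
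$f:\Nat\to2$ with no $\Sigma^0_2$ solution to $\HT^{=2}_2$. Suppose that $H$ is a $\Sigma^0_2$
solution to $\HT^{!\omega}_2$ for $f$. Passing to an infinite subset, we may assume that $H$ is
$\Delta^0_2$. If $H$ has an even element $h$, put $t=d=h/2$ and $h'=h$. Otherwise take $3\le h<h'$ in
$H$, and put $t=(h+h')/2$ and $d=(h-1)/2$. Split $H^{>h'}$ into consecutive groups of $d$ elements,
and let $B$ consist of the numbers $t+\sum F$, where $F$ is a group. Each element of $\FS^{=2}(B)$ is
the sum of an exactly large subset of $H$ with minimum $h$. So $B$ is a $\Delta^0_2$ solution to
$\HT^{=2}_2$ for $f$, a contradiction.
\end{proof}

\begin{remark}
It is essential that $H$ may be chosen anywhere in $\Nat$. Suppose that we require $H$ to lie inside
a given infinite set. That set can be thinned so that distinct finite subsets have distinct sums, and
then every colouring of its finite subsets is a colouring of sums. So this version of
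$\HT^{!\omega}_2$ is equivalent to $\RT^{!\omega}_2$, and hence to $\ACA_0^+$.
\end{remark}

\subsection{Sums of a fixed length, and patterns of lengths}

Carlucci \cite{Car} studied principles in which the lengths of the monochromatic sums form a pattern
such as $\{a,b,a+b\}$ or $\{a,b,a+b,a+2b\}$. He proved them, with apartness, from Ramsey's Theorem
for an exponent that grows with the pattern and with the number of colours. Without apartness one
bound serves for all of them.

\begin{corollary}\label{cor:patterns}
$\ACA_0$ proves the following statements, and in both cases the solution can be taken computable from
$f^{(4)}$.
\begin{enumerate}
\item $\forall n\forall k\,\HT^{=n}_k$.
\item Let $\mathcal L$ be a family of non-empty finite subsets of $\Nat$ such that every $k$-colouring
of $\Nat$ is constant on a member of $\mathcal L$. Then for every $f:\Nat\to k$ there are
$L\in\mathcal L$ and an infinite $H$ such that $\bigcup_{m\in L}\FS^{=m}(H)$ is monochromatic.
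\end{enumerate}
\end{corollary}

\begin{proof}
Let $H$ be given by Theorem~\ref{thm:main}. For (1) take $H^{>h}$, where $n\le h\in H$. For (2),
colour each $m\in\Nat$ by the colour of $\FS^{=m}(H^{>h})$, where $m\le h\in H$. This does not depend
on $h$. Choose $L\in\mathcal L$ monochromatic for this colouring, and take $H^{>h}$ with
$\max L\le h\in H$.
\end{proof}

\section{Conclusion and some open questions}\label{sec:conclusion}

Table~\ref{table:results} compares the principles considered here with the forms of Ramsey's Theorem
from which they follow. Prescribing the length of the sums leaves Hindman's Theorem within $\ACA_0$,
even when the length is unbounded. None of these principles can therefore be used to raise the lower
bound on $\HT$ above $\ACA_0$.

\begin{table}[ht]
\centering
\caption{Sums of prescribed length and their Ramsey counterparts.}\label{table:results}
\medskip
\begin{tabular}{l||c|c|c}
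\hline
Principle & Ramsey counterpart & For sums & Solutions for sums\\
\hline\hline
$\forall n\forall k\,\HT^{=n}_k$ & $\equiv\ACA_0'$ & $\le\ACA_0$ (Cor.~\ref{cor:patterns})
 & $\le_Tf^{(4)}$\\
$\HT^{!\omega}_2$, $\forall k\,\HT^{!\omega}_k$ & $\equiv\ACA_0^+$ & $\le\ACA_0$
 (Th.~\ref{thm:large}) & $\le_Tf^{(4)}$, not always $\Sigma^0_2(f)$\\
$\HT^{=*}_2$, $\forall k\,\HT^{=*}_k$ & $\ge\ACA_0^+$ & $\equiv\ACA_0$ (Th.~\ref{thm:equiv})
 & $\le_Tf^{(4)}$\\
\hline
\end{tabular}
\end{table}

The proof uses the arithmetic of the integers in two ways. The dilation $t\mapsto jt$ stands in for a
sum of $j$ terms, and Lemma~\ref{lem:exchange} moves part of one variable into another. Neither
operation is available for unions of block sequences, which by \cite{CKLZ} correspond to sums with
apartness.

\begin{question}
Does $\ACA_0$ prove $\HT^{!\omega}_2$ with apartness?
\end{question}

Theorem~\ref{thm:large} and Proposition~\ref{prop:sigma2} also leave a small gap in the number of
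jumps.

\begin{question}
Does every computable instance of $\HT^{!\omega}_2$ have a $\Delta^0_3$ solution?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bei} M.~Beiglb\"ock, Arithmetic progressions in abundance by combinatorial tools,
\emph{Proc. Amer. Math. Soc.} 137 (2009).

\bibitem{Bla} A.~Blass, Some questions arising from Hindman's theorem, \emph{Sci. Math. Jpn.} 62
(2005), 331--334.

\bibitem{BHS} A.~Blass, J.~Hirst and S.~Simpson, Logical analysis of some theorems of combinatorics
and topological dynamics, \emph{Contemp. Math.} 65 (1987), 125--156.

\bibitem{Car} L.~Carlucci, ``Weak yet strong'' restrictions of Hindman's Finite Sums Theorem,
\emph{Proc. Amer. Math. Soc.} 146 (2018), 819--829.

\bibitem{CKLZ} L.~Carlucci, L.~A.~Ko{\l}odziejczyk, F.~Lepore and K.~Zdanowski, New bounds on the
strength of some restrictions of Hindman's Theorem, \emph{Computability} 9 (2020); arXiv:1701.06095.

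\bibitem{CVZ} L.~Carlucci, A.~Volpi and K.~Zdanowski, The strength of Ramsey's theorem for
$\alpha$-large sets, arXiv:2603.22579.

\bibitem{CZ} L.~Carlucci and K.~Zdanowski, The strength of Ramsey's Theorem for coloring relatively
large sets, \emph{J. Symb. Log.} 79 (2014).

\bibitem{CDHJSW} B.~Csima, D.~Dzhafarov, D.~Hirschfeldt, C.~Jockusch, R.~Solomon and L.~B.~Westrick,
The reverse mathematics of Hindman's Theorem for sums of exactly two elements, \emph{Computability} 8
(2019); arXiv:1804.09809.

\bibitem{DJSW} D.~Dzhafarov, C.~Jockusch, R.~Solomon and L.~B.~Westrick, Effectiveness of Hindman's
Theorem for bounded sums, in \emph{Computability and Complexity}, Springer, 2017; arXiv:1603.08249.

\bibitem{FG} H.~Furstenberg and E.~Glasner, Subset dynamics and van der Waerden's theorem,
\emph{Contemp. Math.} 215 (1998).

\bibitem{GHSWY} E.~Glasner, W.~Huang, S.~Shao, B.~Weiss and X.~Ye, Topological characteristic factors
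and nilsystems, \emph{J. Eur. Math. Soc.} 27 (2025).

\bibitem{GRS} R.~Graham, B.~Rothschild and J.~Spencer, \emph{Ramsey Theory}, second edition, Wiley,
1990.

\bibitem{HKR} F.~Hern\'andez, I.~Kousek and T.~Radi\'c, On density analogs of Hindman's finite sums
theorem, arXiv:2510.18788.

\bibitem{Hin74} N.~Hindman, Finite sums from sequences within cells of a partition of $N$,
\emph{J. Combin. Theory Ser. A} 17 (1974), 1--11.

\bibitem{Hir} D.~Hirschfeldt, \emph{Slicing the Truth}, World Scientific, 2014.

\bibitem{HSY} W.~Huang, S.~Shao and X.~Ye, Nil Bohr-sets and almost automorphy of higher order,
\emph{Mem. Amer. Math. Soc.} 241 (2016).

\bibitem{Joc} C.~Jockusch, Ramsey's theorem and recursion theory, \emph{J. Symb. Log.} 37 (1972),
268--280.

\bibitem{JS} C.~Jockusch and R.~Soare, $\Pi^0_1$ classes and degrees of theories, \emph{Trans. Amer.
Math. Soc.} 173 (1972), 33--56.

\bibitem{KMRR} B.~Kra, J.~Moreira, F.~K.~Richter and D.~Robertson, The density finite sums theorem,
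arXiv:2504.06424.

\bibitem{LP} L.~Liu and L.~Patey, Hindman's theorem does not code $\emptyset^{(\omega)}$ in one
application, arXiv:2607.17666.

\bibitem{SY} S.~Shao and X.~Ye, Regionally proximal relation of order $d$ is an equivalence one for
minimal systems and a combinatorial consequence, \emph{Adv. Math.} 231 (2012).

\bibitem{She} S.~Shelah, Primitive recursive bounds for van der Waerden numbers, \emph{J. Amer. Math.
Soc.} 1 (1988), 683--697.

\bibitem{Sim} S.~Simpson, \emph{Subsystems of Second Order Arithmetic}, second edition, Cambridge
University Press, 2009.

\end{thebibliography}

\end{document}
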